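\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cone}{\overline{\mathfrak a^+}}
\newcommand{\F}{\mathfrak F}
\newcommand{\df}{d^{\mathfrak F}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}

\title{Hitchin grafting representations:\\
an elementary proof of uniform quasi-convexity}
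\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blayac, Hamenst\"adt and Marty proved that bending a Fuchsian representation in
$\PSL_d(\R)$ along a multicurve produces an invariant grafted surface in the
symmetric space which is uniformly quasi-isometrically embedded and Finsler
quasi-convex. We give a short proof, based on norms of exterior powers and on
matrices with nonnegative entries. It also gives their Morse-type lemma with an
explicit constant.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A hyperbolic metric on a closed oriented surface $S$ has a holonomy
representation $\pi_1(S)\to\PSL_2(\R)$. Its composition with the irreducible
representation into $\PSL_d(\R)$, $d\geq3$, is called \emph{Fuchsian}, and the
deformations of Fuchsian representations make up the \emph{Hitchin component}
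\cite{Hi92}. By work of Labourie \cite{La06} and Fock--Goncharov \cite{FG06},
they are all discrete and faithful. One would like geometric models for their
actions on the symmetric space $\X=\PSL_d(\R)/\PSO(d)$.

Blayac, Hamenst\"adt and Marty \cite{BHM25} found such a model for the
representations $\rho_z$ obtained by \emph{bending} along a simple geodesic
multicurve $\gamma^*\subset S$. The parameter $z$ assigns a trace-free diagonal
matrix to each component of $\gamma^*$. The model is the \emph{grafted surface}
$S_z$, in which each component is replaced by a flat cylinder. Its universal
cover $\tilde S_z$ carries a path metric $d_z$ and a piecewise totally geodesic
map $\tilde Q_z:\tilde S_z\to\X$. Distances in $\X$ are measured with an
invariant polyhedral Finsler metric $\df$. The definitions are given in
Sections~\ref{sec:lie} and~\ref{sec:graft}. We fix $d$ and $\df$ throughout, and
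constants may depend on them.

The purpose of this article is to give a simple proof of the main result of
\cite{BHM25}.

\begin{maintheorem}[Blayac--Hamenst\"adt--Marty]\label{thm:A}
Given $\sigma>0$, there is a constant $C_\sigma$ with the following property.
Let $S$ be a closed hyperbolic surface, let $\gamma^*\subset S$ be a multicurve
with components of length at most $\sigma$, and let $z$ be a bending parameter
whose cylinder heights are all at least $L>0$. Then $\tilde Q_z$ is a
$\rho_z$-equivariant embedding, and for all $x,y\in\tilde S_z$,
\[
\Bigl(1+\frac{C_\sigma}{L+1}\Bigr)^{-1}d_z(x,y)-C_\sigma
\;\leq\;\df(\tilde Q_z(x),\tilde Q_z(y))\;\leq\; d_z(x,y).
\]
Furthermore, some Finsler geodesic from $\tilde Q_z(x)$ to $\tilde Q_z(y)$ lies
in the $C_\sigma$-neighborhood of $\tilde Q_z(\tilde S_z)$.
\end{maintheorem}

The accompanying estimates of \cite{BHM25} for translation lengths are recovered
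in Corollary~\ref{cor:lengths}. Applications to the pressure metric can be found
in \cite{BHMM}.

Following \cite{BHM11}, we call a path $c$ in $\X$ \emph{$C$-quasi-ruled} if
\[
\df(c(s),c(t))+\df(c(t),c(r))\leq\df(c(s),c(r))+C
\quad\text{whenever } s\leq t\leq r.
\]
As in \cite{BHM25}, quasi-convexity comes from a Morse-type lemma for such paths.

\begin{maintheorem}\label{thm:B}
There is a constant $M$ such that every continuous $C$-quasi-ruled path
$c:[0,T]\to\X$ lies within Hausdorff distance $M(C+1)$ of a Finsler geodesic
from $c(0)$ to $c(T)$.
\end{maintheorem}

In \cite{BHM25} this is proved with an unspecified function of $C$ in place of
$M(C+1)$. The earlier Morse lemma of Kapovich--Leeb--Porti \cite{KLP18} applies
to uniformly regular quasi-geodesics. Kapovich and Leeb \cite{KL18} used it to
obtain Finsler quasi-convexity for each individual Hitchin representation. For
$d=3$, the grafted surface already appears in Parreau's thesis \cite{Pa00}.

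\medskip\noindent
{\bf Organization of the article and outline of the proofs.}
Sections~\ref{sec:lie} and~\ref{sec:graft} set up the objects. We keep the plan
of \cite{BHM25}: join points by \emph{admissible paths}, show that these are
quasi-ruled, apply Theorem~\ref{thm:B}, and count the pieces. What changes is
the proof of each of the three estimates on which this plan rests.

Section~\ref{sec:morse} proves Theorem~\ref{thm:B}. The proof in \cite{BHM25}
reaches a flat by a limiting argument with Finsler horoballs and the Tits
metric, and then treats polyhedral norms by a double induction. We reach the
flat with one identity between wedge products. Inside the flat we write down the
geodesic, by replacing each simple root along the path with its minimum over all
later times.

Section~\ref{sec:pos} contains the other two estimates. The quasi-ruled property
is derived in \cite{BHM25} from Lusztig's positivity in the flag variety
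\cite{Lu94} and CAT(0) geometry. We derive it by keeping a single term in a
product of nonnegative matrices. Linear progress of admissible paths is derived
in \cite{BHM25} from contraction of Hilbert metrics. We derive it by multiplying
diagonal entries.

Section~\ref{sec:control} concludes. Apart from linear algebra and plane
hyperbolic geometry, including the collar lemma, no outside result is used.

Several of our tools are classical. Exterior powers are a standard way to
control Cartan projections of products, see \cite{Be96}. Entrywise estimates for
products of positive matrices go back at least to \cite{FK60}, and
Lemma~\ref{lem:tp} belongs to the theory of totally positive differential
systems \cite{Sc70}. The geodesics we construct are monotone paths in a flat, as
in \cite{KL18,Pa22}.

\section{The symmetric space and its Finsler metrics}\label{sec:lie}

Put $G=\PSL_d(\R)$ and let $o\in\X$ be the point fixed by $\PSO(d)$. We represent
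elements of $G$ by matrices of determinant one. The space $\R^d$ and its
exterior powers have their standard orthonormal bases, and $\|\cdot\|$ denotes
the Euclidean norm or the operator norm.

\medskip\noindent
{\bf The Cartan projection}

Let $\fa$ be the space of trace-free matrices $v=\mathrm{diag}(v_1,\dots,v_d)$.
The simple roots $\beta_k(v)=v_k-v_{k+1}$, $1\leq k<d$, are linear coordinates
on $\fa$. The closed Weyl cone $\cone$ is the set on which they are all
nonnegative. For $g\in G$, the entries of $\kappa(g)\in\cone$ are the logarithms
of the singular values of $g$. We write $\kappa(go,ho)=\kappa(g^{-1}h)$. By the
singular value decomposition, $G$ moves any pair $(x,y)$ to
$(o,\exp(\kappa(x,y))o)$.

For $0\leq k\leq d$ put
\[
\delta_k(go,ho)=\log\|\ext k(g^{-1}h)\|
=\kappa_1(g^{-1}h)+\dots+\kappa_k(g^{-1}h).
\]
Then $\delta_0=\delta_d=0$ and $0\leq\delta_k\leq k\delta_1$. Since the operator
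norm is submultiplicative, the \emph{defects}
\[
\Delta_k(x,y,w)=\delta_k(x,y)+\delta_k(y,w)-\delta_k(x,w)
\]
are nonnegative.

\medskip\noindent
{\bf The Finsler metric}

The metrics considered in \cite{BHM25} are given by a symmetric linear form
$\alpha_0$ on $\fa$ which is dual to an interior vector of $\cone$. Summation by
parts shows that these are the forms
\[
\alpha_0(v)=\sum_{k=1}^{d-1}p_k\,(v_1+\dots+v_k),\qquad p_k=p_{d-k}>0 .
\]
We put $p=\min_k p_k$ and $P=\sum_k kp_k$. The Finsler distance is
\begin{equation}\label{eq:df}
\df(x,y)=\alpha_0(\kappa(x,y))=\sum_{k=1}^{d-1}p_k\,\delta_k(x,y),
\end{equation}
and a \emph{Finsler geodesic} is an isometrically embedded interval. The map
$v\mapsto\exp(v)o$ embeds $\fa$ isometrically for the norm
$\F(v)=\alpha_0(\kappa(\exp v))$. This norm satisfies $\F\geq|\alpha_0|$, and
$\F=\alpha_0$ on $\cone$.

\medskip\noindent
{\bf The hyperbolic plane}

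Let $\tau:\PSL_2(\R)\to G$ be the action on binary forms of degree $d-1$, written
in the basis $e_i=\binom{d-1}{i-1}^{1/2}X^{d-i}Y^{i-1}$. It maps $\PSO(2)$ into
$\PSO(d)$. Put
\[
u=d\tau\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix},\qquad
J=d\tau\begin{pmatrix}0&1/2\\1/2&0\end{pmatrix}.
\]
Then $u\in\fa$ and $\beta_k(u)=1$ for all $k$. The only nonzero entries of $J$ are
\begin{equation}\label{eq:J}
J_{i,i+1}=J_{i+1,i}=\tfrac12\sqrt{i(d-i)},\qquad 1\leq i<d.
\end{equation}
We normalize $\alpha_0(u)=1$. With $H=\tau(\PSL_2(\R))$, the orbit $\HH=Ho$ is
then an isometrically embedded hyperbolic plane. The curves $\exp(tu)o$ and
$\exp(tJ)o$ are orthogonal unit speed geodesics in it.

We identify $H$ with the unit tangent bundle of $\HH$, so that $h$ is the initial
velocity of $t\mapsto h\exp(tJ)o$. Two facts will be needed.
\begin{enumerate}
\item[(i)] The line through $ho$ orthogonal to $h$ is $h\exp(\R u)o$. Its unit
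normals which point to the same side as $h$ are the elements $h\exp(su)$,
$s\in\R$.
\item[(ii)] An element of $H$ preserving the line $\exp(\R u)o$ conjugates $u$ to
$\pm u$. So it normalizes the centralizer $\fa$ of $u$, and it acts affinely on
the flat $\exp(\fa)o$.
\end{enumerate}

\section{Grafted surfaces and admissible paths}\label{sec:graft}

This section recalls the constructions of \cite[Section 2]{BHM25}. We describe
bending by its cocycle, as in \cite{EM87}, which treats separating and
nonseparating curves at once.

\subsection{Grafting and bending}

Write $S=\Gamma\backslash\HH$ with $\Gamma\subset H$, and orient the components
of $\gamma^*$. A \emph{bending parameter} $z$ consists of a vector
$z_\gamma\in\fa$ for each component $\gamma$. The \emph{cylinder height} at
$\gamma$ is $\min_{t\in\R}\F(z_\gamma+tu)$. We assume that all heights are at
least $L>0$.

The preimage of $\gamma^*$ in $\HH$ is a locally finite family of disjoint
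oriented lines. We call its complementary components \emph{plaques}. For a line
$\ell$ lying over $\gamma$, choose $h_\ell\in H$ so that
$t\mapsto h_\ell\exp(tu)o$ parameterizes $\ell$ positively, and put
\[
z_\ell=z_\gamma,\qquad
\Sigma_\ell=\{tu+sz_\ell: t\in\R,\ 0\leq s\leq1\}\subset\fa,\qquad
\zeta_\ell=h_\ell\exp(z_\ell)h_\ell^{-1}.
\]
The element $h_\ell$ is unique up to right multiplication by $\exp(\R u)$, so
$\zeta_\ell$ depends only on $\ell$.

To obtain $\tilde S_z$, cut $\HH$ along each line $\ell$ and insert the strip
$\Sigma_\ell$. The points $tu$ and $tu+z_\ell$ are glued to the left and right
copies of $h_\ell\exp(tu)o$, respectively. The hyperbolic metric on the plaques
and the norm $\F$ on the strips define the path metric $d_z$. The action of
$\Gamma$ on the plaques extends to the strips by translations in the direction
$u$, and $S_z=\Gamma\backslash\tilde S_z$.

For plaques $Y,Y'$, let $\ell_1,\dots,\ell_n$ be the lines separating them, in
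order from $Y$ to $Y'$. Put
$B(Y,Y')=\zeta_{\ell_1}^{\pm1}\cdots\zeta_{\ell_n}^{\pm1}$, with exponent $+1$
when the line is crossed from left to right and $-1$ otherwise. Then
\[
B(Y,Y')B(Y',Y'')=B(Y,Y''),\qquad
B(\eta Y,\eta Y')=\eta B(Y,Y')\eta^{-1}\quad(\eta\in\Gamma).
\]
Fix a plaque $Y_0$, and set $B_Y=B(Y_0,Y)$ and $\rho_z(\eta)=B_{\eta Y_0}\,\eta$.
The two identities give
\begin{equation}\label{eq:equiv}
B_{\eta Y}\,\eta=\rho_z(\eta)B_Y .
\end{equation}
Taking $Y=\eta'Y_0$ shows that $\rho_z:\Gamma\to G$ is a homomorphism. It is the
bending, or \emph{Hitchin grafting}, representation. On the stabilizer of $Y$ it
is the conjugate by $B_Y$ of the Fuchsian representation.

Finally, define
\[
\tilde Q_z(x)=B_Yx\quad(x\in Y),\qquad
\tilde Q_z(v)=B_Yh_\ell\exp(v)o\quad(v\in\Sigma_\ell),
\]
where in the second formula $Y$ is the plaque to the left of $\ell$. The formulas
agree along both edges of the strip, because the plaque $Y'$ to the right has
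$B_{Y'}=B_Y\zeta_\ell$. The map $\tilde Q_z$ is $\rho_z$-equivariant by
\eqref{eq:equiv}. It is isometric on each plaque and on each strip, so it
preserves lengths and is $1$-Lipschitz.

\subsection{Admissible paths}

\begin{definition}\label{def:adm}
A path $c(t)=g(t)o$, $t\in[0,T]$, is \emph{$(\omega,L)$-admissible} if there is a
subdivision $0=t_0\leq\dots\leq t_m=T$ such that
\[
g(t)=g(t_{j-1})\exp\bigl((t-t_{j-1})V_j\bigr)\qquad(t_{j-1}\leq t\leq t_j)
\]
and the following hold.
\begin{itemize}
\item The $m$ pieces are alternately \emph{hyperbolic}, meaning $V_j=J$, and
\emph{flat}, meaning $V_j\in\fa$ and $\F(V_j)=1$.
\item Each \emph{inner} piece, that is, one with $1<j<m$, has length at least
$\omega$ if it is hyperbolic and at least $L$ if it is flat.
\end{itemize}
We call $t_1,\dots,t_{m-1}$ the \emph{breakpoints}.
\end{definition}

Each piece is a unit speed Finsler geodesic, so $T$ is the length of $c$.

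Suppose that the components of $\gamma^*$ have length at most $\sigma$, and put
\[
\omega=\operatorname{arsinh}\bigl(1/\sinh(\sigma/2)\bigr).
\]
The collar lemma \cite[Theorem 4.1.1]{Bu92} says that the open
$\omega$-neighborhoods of these components are disjoint embedded annuli. In
particular, distinct lines over $\gamma^*$ are at distance at least $\omega$.

\begin{lemma}\label{lem:adm}
Any $x,y\in\tilde S_z$ are joined by a path whose image under $\tilde Q_z$ is
$(\omega,L)$-admissible.
\end{lemma}

\begin{proof}
The open plaques and the closed strips partition $\tilde S_z$, and their
adjacency graph is a tree. Consider the chain in this tree leading from $x$ to
$y$. If it has one term, take the geodesic or straight segment from $x$ to $y$.
Otherwise, in each plaque of the chain take the shortest segment from the
preceding strip (or from $x$) to the following strip (or to $y$). These segments
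meet the boundary lines orthogonally. Complete the path by straight segments in
the strips. The inner pieces are long enough, by the collar lemma and the
definition of the heights.

It remains to lift the image to $G$. A segment in a plaque $Y$ has the form
$h_0\exp(tJ)o$ with $h_0\in H$, and we lift its image to $B_Yh_0\exp(tJ)$. Let
$\Sigma_\ell$ be a neighbor of $Y$ in the chain, and let $h\in H$ be the velocity
of the segment at its endpoint on $\ell$. By (i), $h^{-1}h_\ell$ preserves the
line $\exp(\R u)o$. By (ii), $\zeta_\ell\in h\exp(\fa)h^{-1}$, and $\tilde Q_z$
maps $\Sigma_\ell$ affinely into the flat $B_Yh\exp(\fa)o$. So the image of the
segment in $\Sigma_\ell$ lifts to a flat piece in the coset $B_Yh\exp(\fa)$, with
one endpoint at $B_Yh$.

Suppose the chain continues on the other side of $\Sigma_\ell$ with a plaque
$Y'$, and let $h'$ be the corresponding velocity. By (i), $h'=h\exp(su)$ for some
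$s$. Hence
\[
B_{Y'}h'=B_Y\zeta_\ell^{\pm1}h\exp(su)\in B_Yh\exp(\fa).
\]
As this coset projects injectively to $\X$, the other endpoint of the flat piece
is $B_{Y'}h'$. Thus the lifts fit together.
\end{proof}

\section{The Morse-type lemma}\label{sec:morse}

In this section we prove Theorem~\ref{thm:B}. The first step shows that a point
which is almost between $o$ and a point of $\exp(\cone)o$ is close to its own
Cartan projection.

\begin{lemma}\label{lem:flat}
Let $v\in\cone$ and $y\in\X$, and put $\mu=\kappa(o,y)$. If
$\Delta_k(o,y,\exp(v)o)\leq E$ for all $k$, then
\[
\df(\exp(\mu)o,\,y)\leq P\bigl(E+\tfrac12\log d\bigr).
\]
\end{lemma}

\begin{proof}
Write $y=go$ and $h=g^{-1}\exp(v)$, so that $ghe_i=e^{v_i}e_i$. For
$1\leq k\leq d$ and a unit vector $\xi\in\R^d$ we have
\[
(\ext kg)(he_1\wedge\dots\wedge he_{k-1}\wedge\xi)
=e^{v_1+\dots+v_{k-1}}\;e_1\wedge\dots\wedge e_{k-1}\wedge g\xi .
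\]
The norm of the right side is at least $e^{v_1+\dots+v_{k-1}}|(g\xi)_k|$. The
norm of the left side is at most
\[
\|\ext kg\|\,\|\ext{k-1}h\|
=e^{\mu_k}\,\|\ext{k-1}g\|\,\|\ext{k-1}h\|
\leq e^{\mu_k+E}\,e^{v_1+\dots+v_{k-1}},
\]
where the last step is the hypothesis on $\Delta_{k-1}$. Hence
$|(g\xi)_k|\leq e^{\mu_k+E}$. In other words, every row of $\exp(-\mu)g$ has norm
at most $e^E$. Therefore $\|\exp(-\mu)g\|\leq\sqrt d\,e^E$, and we conclude with
$\df\leq P\delta_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $E=C/p$. The defects are nonnegative, so \eqref{eq:df} shows that
\[
0\leq\Delta_k(c(s),c(t),c(r))\leq E\qquad(s\leq t\leq r,\ 0\leq k\leq d).
\]
After applying an element of $G$, we may assume that $c(0)=o$ and
$c(T)=\exp(v)o$ with $v\in\cone$. The path $\mu(t)=\kappa(o,c(t))$ runs
continuously in $\cone$ from $0$ to $v$. By Lemma~\ref{lem:flat},
\begin{equation}\label{eq:shadow}
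\df(\exp(\mu(t))o,\,c(t))\leq P\bigl(E+\tfrac12\log d\bigr).
\end{equation}

Each simple root is almost increasing along $\mu$. Indeed,
$\beta_k\circ\kappa=2\delta_k-\delta_{k-1}-\delta_{k+1}$. So for $t\leq r$, with
the defects evaluated at $(o,c(t),c(r))$,
\begin{equation}\label{eq:mono}
\beta_k(\mu(r))-\beta_k(\mu(t))
=\beta_k\bigl(\kappa(c(t),c(r))\bigr)-2\Delta_k+\Delta_{k-1}+\Delta_{k+1}
\geq-2E .
\end{equation}

Now define $\nu(t)\in\fa$ by its coordinates
\[
\beta_k(\nu(t))=\min_{t\leq r\leq T}\beta_k(\mu(r)),\qquad 1\leq k<d.
\]
Then $\nu$ is continuous, $\nu(0)=0$ and $\nu(T)=v$. Each coordinate is
nondecreasing, that is, $\nu(t)-\nu(s)\in\cone$ for $s\leq t$. Consequently
\[
\df(\exp(\nu(s))o,\,\exp(\nu(t))o)=\alpha_0(\nu(t))-\alpha_0(\nu(s)),
\]
and $\exp(\nu(t))o$ is a monotone parameterization of a Finsler geodesic from
$c(0)$ to $c(T)$.

By \eqref{eq:mono}, all coordinates of $\mu(t)-\nu(t)$ lie in $[0,2E]$. So both
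$\mu(t)-\nu(t)$ and $2Eu-(\mu(t)-\nu(t))$ belong to $\cone$, which gives
$\F(\mu(t)-\nu(t))\leq\alpha_0(2Eu)=2E$. Together with \eqref{eq:shadow}, this
yields
\[
\df(\exp(\nu(t))o,\,c(t))\leq\frac{P+2}{p}\,C+\frac P2\log d
\qquad(0\leq t\leq T).\qedhere
\]
\end{proof}

\section{Positivity}\label{sec:pos}

Let $G_{\geq0}$ be the semigroup of matrices $g\in\SL_d(\R)$ for which all
entries of all $\ext kg$ are nonnegative. It contains $\exp(\fa)$. The only other
input from total positivity is the following classical fact.

\begin{lemma}\label{lem:tp}
For $t>0$ and $1\leq k<d$, all entries of $\ext k\exp(tJ)$ are positive.
\end{lemma}

\begin{proof}
We have $\ext k\exp(tJ)=\exp(tJ_k)$, where $J_k$ applies $J$ to one factor of a
wedge product at a time and sums the results. By \eqref{eq:J}, $J_k$ sends
$e_{i_1}\wedge\dots\wedge e_{i_k}$, $i_1<\dots<i_k$, to a combination with
positive coefficients of all the basis vectors obtained by moving one index to an
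unoccupied neighboring value. No sign occurs, since such a move preserves the
order of the indices. Any two index sets are linked by a sequence of these moves.
Thus $J_k$ is nonnegative, and each entry is positive in some power of $J_k$.
\end{proof}

In particular, along an admissible path, $g(s)^{-1}g(t)$ is represented by a
matrix in $G_{\geq0}$ whenever $s\leq t$.

\subsection{Admissible paths are quasi-ruled}

\begin{lemma}\label{lem:add}
For $\omega>0$ there is $C_0=C_0(\omega)\geq0$ such that for all
$g,h\in G_{\geq0}$,
\[
\df(o,\,g\exp(\omega J)h\,o)\geq\df(o,go)+\df(o,ho)-C_0 .
\]
\end{lemma}

\begin{proof}
Let $\varepsilon\in(0,1]$ be a lower bound for the entries of the matrices
$\ext k\exp(\omega J)$, $1\leq k<d$. For nonnegative matrices $A,N,A'$ we have
$(ANA')_{il}\geq A_{ij}N_{jj'}A'_{j'l}$. Apply this to the $k$-th exterior powers
of $g$, $\exp(\omega J)$ and $h$, choosing $A_{ij}$ and $A'_{j'l}$ to be largest
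entries. The norm of a nonnegative matrix of size at most $2^d$ lies between its
largest entry and $2^d$ times that entry. Hence
\[
\|\ext k(g\exp(\omega J)h)\|\geq4^{-d}\varepsilon\,\|\ext kg\|\,\|\ext kh\|.
\]
By \eqref{eq:df}, we can take $C_0=P\log(4^d/\varepsilon)$.
\end{proof}

\begin{proposition}\label{prop:ruled}
Every $(\omega,L)$-admissible path is $C_1$-quasi-ruled, where
$C_1=2C_0+4\omega$.
\end{proposition}

\begin{proof}
Abbreviate $|s,t|=\df(c(s),c(t))$, and let $s\leq t\leq r$. We first claim that
\begin{equation}\label{eq:break}
|s,t|+|t,r|\leq|s,r|+C_0+2\omega\qquad\text{if $t$ is a breakpoint.}
\end{equation}
One of the two pieces meeting at $t$ is hyperbolic. Suppose that it follows $t$.
If $r<t+\omega$, then $|t,r|\leq\omega$, and the claim follows from the triangle
inequality. If $r\geq t+\omega$, then this piece contains $[t,t+\omega]$, since it
is either inner or the last one. So Lemma~\ref{lem:add} applies to
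$g(s)^{-1}g(t)$ and $g(t+\omega)^{-1}g(r)$, and gives
\[
|s,r|\geq|s,t|+|t+\omega,r|-C_0\geq|s,t|+|t,r|-\omega-C_0 .
\]
If the hyperbolic piece precedes $t$, argue in the same way with $[t-\omega,t]$.

For general $t$, let $[s',r']$ be the intersection of $[s,r]$ with a piece
containing $t$. Then $s'$ is $s$ or a breakpoint, and $r'$ is $r$ or a
breakpoint. As $c$ is geodesic on $[s',r']$, the triangle inequality and two
applications of \eqref{eq:break} give
\[
|s,t|+|t,r|\leq|s,s'|+|s',r'|+|r',r|\leq|s,r|+2(C_0+2\omega).\qedhere
\]
\end{proof}

\subsection{Admissible paths make linear progress}

\begin{lemma}\label{lem:progress}
If the hyperbolic pieces of an admissible path $c$ have lengths $r_1,\dots,r_q$,
then
\[
\df(c(0),c(T))\geq\frac pd\sum_{i=1}^q\log\Bigl(1+\frac{r_i^2}8\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\Pi(g)=g_{11}\cdots g_{dd}$. For nonnegative matrices,
$(gh)_{ii}\geq g_{ii}h_{ii}$, so $\Pi(gh)\geq\Pi(g)\Pi(h)$. We have
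$\Pi(\exp v)=1$ for $v\in\fa$. Moreover $\exp(rJ)\geq I+r^2J^2/2$ entrywise for
$r\geq0$, and $(J^2)_{11}=(d-1)/4$. Hence $\Pi(\exp(rJ))\geq1+r^2/8$. It follows
that $g=g(0)^{-1}g(T)\in G_{\geq0}$ satisfies
\[
\|g\|^d\geq\Pi(g)\geq\prod_{i=1}^q\Bigl(1+\frac{r_i^2}8\Bigr).
\]
Finally, $\df(o,go)\geq p\log\|g\|$ by \eqref{eq:df}.
\end{proof}

\section{Uniform quasi-isometry and quasi-convexity}\label{sec:control}

\subsection{Counting the pieces}

\begin{proposition}\label{prop:count}
There is $C_2=C_2(\omega)$ with the following property. Let $c:[0,T]\to\X$ be
$(\omega,L)$-admissible with $m$ pieces. Put $D=\df(c(0),c(T))$ and
$n=\max(0,\lfloor m/2\rfloor-1)$. Then
\[
(L+1)\,n\leq C_2D\qquad\text{and}\qquad
T\leq\Bigl(1+\frac{2C_1C_2}{L+1}\Bigr)D+2C_1 .
\]
\end{proposition}

\begin{proof}
We have $m\leq2n+3$, and there are at least $n$ inner pieces of each type. The
flat ones give $nL\leq T$. By Lemma~\ref{lem:progress}, the hyperbolic ones give
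$n\leq KD$, where $K=d/(p\log(1+\omega^2/8))$. Applying
Proposition~\ref{prop:ruled} to the times $0\leq t_j\leq t_{j+1}$ for
$j=1,\dots,m-1$ and summing, we get
\begin{equation}\label{eq:len}
T\leq D+(m-1)C_1\leq D+2nC_1+2C_1 .
\end{equation}
If $n\geq1$, it follows that
\[
(L+1)\,n\leq T+n\leq D+(4C_1+1)\,n\leq C_2D,
\qquad C_2=1+(4C_1+1)K.
\]
For $n=0$ the inequality $(L+1)n\leq C_2D$ is trivial. Substituting it into
\eqref{eq:len} gives the second assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

The number $\omega$ depends only on $\sigma$, and hence so does
\[
C_\sigma=\max\bigl(2C_1C_2,\ M(C_1+1)\bigr).
\]
We already know that $\tilde Q_z$ is equivariant and $1$-Lipschitz. Given
$x,y\in\tilde S_z$, let $c:[0,T]\to\tilde Q_z(\tilde S_z)$ be the admissible path
provided by Lemma~\ref{lem:adm}. Since $\tilde Q_z$ preserves lengths,
$d_z(x,y)\leq T$. As $C_2\geq1$, the lower bound in the theorem now follows from
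Proposition~\ref{prop:count}.

By Proposition~\ref{prop:ruled} and Theorem~\ref{thm:B}, there is a Finsler
geodesic from $\tilde Q_z(x)$ to $\tilde Q_z(y)$ within distance $C_\sigma$ of
$c$. This proves quasi-convexity.

Suppose that $\tilde Q_z(x)=\tilde Q_z(y)$. By Lemma~\ref{lem:progress}, all
hyperbolic pieces of $c$ have length zero, so none of them is inner. Thus $c$
reduces to at most one flat piece. This piece is a geodesic with equal endpoints,
so $T=0$ and $x=y$. Hence $\tilde Q_z$ is injective. Closed balls in $\tilde S_z$
are compact, so the lower bound shows that $\tilde Q_z$ is proper. It is
therefore an embedding.\qed

\begin{remark}
By Lemma~\ref{lem:tp} and its proof, the entries of $\ext k\exp(\omega J)$ are
nonzero power series in $\omega$ with nonnegative coefficients. For
$\sigma\geq1$, the number $\omega$ is comparable to $e^{-\sigma/2}$, so we can
take $\log(1/\varepsilon)=O(\sigma)$ in Lemma~\ref{lem:add}. Thus the additive
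constant $2C_1$ and the quasi-convexity constant $M(C_1+1)$ grow at most linearly
in $\sigma$.
\end{remark}

\subsection{Translation lengths}

For $g\in G$, let $\ell^\F(g)=\lim_{N\to\infty}\df(o,g^No)/N$. For
$\eta\in\Gamma$, let $\ell_S(\eta)$ be its hyperbolic length and
$\iota(\eta,\gamma^*)$ its geometric intersection number with $\gamma^*$.

\begin{corollary}\label{cor:lengths}
Under the assumptions of Theorem~\ref{thm:A}, every $\eta\in\Gamma$ satisfies
\[
\ell^\F(\rho_z(\eta))\geq\frac{L+1}{C_2}\,\iota(\eta,\gamma^*).
\]
If in addition $\alpha_0(z_\gamma)=0$ for all components $\gamma$ of $\gamma^*$,
then
\[
\ell^\F(\rho_z(\eta))\geq\Bigl(1+\frac{C_\sigma}{L+1}\Bigr)^{-1}\ell_S(\eta).
\]
\end{corollary}

\begin{proof}
For the first inequality we may assume that $\iota=\iota(\eta,\gamma^*)>0$. Choose
a point $x$ which lies in a plaque and on the axis of $\eta$. The points $x$ and
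$\eta^Nx$ are separated by $N\iota$ strips, so the path of Lemma~\ref{lem:adm}
has $2N\iota+1$ pieces. Apply Proposition~\ref{prop:count} with $n=N\iota-1$,
divide by $N$, and let $N\to\infty$.

If all $\alpha_0(z_\gamma)$ vanish, then
$\F(tu+sz_\gamma)\geq|\alpha_0(tu+sz_\gamma)|=|t|$. So the equivariant map
$\tilde S_z\to\HH$ which collapses each strip $\Sigma_\ell$ along $z_\ell$ is
$1$-Lipschitz. Hence $d_z(x,\eta^Nx)\geq N\ell_S(\eta)$ for every
$x\in\tilde S_z$, and the second inequality follows from Theorem~\ref{thm:A}.
\end{proof}

\begin{thebibliography}{BHMM}
\addcontentsline{toc}{section}{References}

\bibitem[Be96]{Be96}
Y.~Benoist, \emph{Actions propres sur les espaces homog\`enes r\'eductifs},
Ann. of Math. 144 (1996), 315--347.

\bibitem[BHM11]{BHM11}
S.~Blach\`ere, P.~Ha\"issinsky and P.~Mathieu, \emph{Harmonic measures versus
quasiconformal measures for hyperbolic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 44
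(2011), 683--721.

\bibitem[BHM25]{BHM25}
P.-L.~Blayac, U.~Hamenst\"adt and T.~Marty, \emph{Hitchin grafting
representations I: Geometry}, arXiv:2506.23392.

\bibitem[BHMM]{BHMM}
P.-L.~Blayac, U.~Hamenst\"adt, T.~Marty and A.~E.~Monti, \emph{Hitchin grafting
representations II: Dynamics}, arXiv:2407.07748.

\bibitem[Bu92]{Bu92}
P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Progr. Math.
106, Birkh\"auser, 1992.

\bibitem[EM87]{EM87}
D.~B.~A.~Epstein and A.~Marden, \emph{Convex hulls in hyperbolic space, a theorem
of Sullivan, and measured pleated surfaces}, in: Analytical and geometric aspects
of hyperbolic space, London Math. Soc. Lecture Note Ser. 111, 1987.

\bibitem[FG06]{FG06}
V.~Fock and A.~Goncharov, \emph{Moduli spaces of local systems and higher
Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006), 1--211.

\bibitem[FK60]{FK60}
H.~Furstenberg and H.~Kesten, \emph{Products of random matrices}, Ann. Math.
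Statist. 31 (1960), 457--469.

\bibitem[Hi92]{Hi92}
N.~Hitchin, \emph{Lie groups and Teichm\"uller space}, Topology 31 (1992),
449--473.

\bibitem[KL18]{KL18}
M.~Kapovich and B.~Leeb, \emph{Finsler bordifications of symmetric and certain
locally symmetric spaces}, Geom. Topol. 22 (2018), 2533--2646.

\bibitem[KLP18]{KLP18}
M.~Kapovich, B.~Leeb and J.~Porti, \emph{A Morse lemma for quasigeodesics in
symmetric spaces and Euclidean buildings}, Geom. Topol. 22 (2018), 3827--3923.

\bibitem[La06]{La06}
F.~Labourie, \emph{Anosov flows, surface groups and curves in projective space},
Invent. Math. 165 (2006), 51--114.

\bibitem[Lu94]{Lu94}
G.~Lusztig, \emph{Total positivity in reductive groups}, in: Lie theory and
geometry, Progr. Math. 123, Birkh\"auser, 1994, 531--568.

\bibitem[Pa00]{Pa00}
A.~Parreau, \emph{D\'eg\'en\'erescences de sous-groupes discrets de groupes de
Lie semisimples et actions de groupes sur les immeubles affines}, thesis, Orsay,
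2000.

\bibitem[Pa22]{Pa22}
A.~Parreau, \emph{Invariant subspaces for some surface groups acting on
$A_2$-Euclidean buildings}, arXiv:1504.03775.

\bibitem[Sc70]{Sc70}
B.~Schwarz, \emph{Totally positive differential systems}, Pacific J. Math. 32
(1970), 203--229.

\end{thebibliography}

\end{document}
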